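\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand\eps{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csubset}{\subset\subset}
\newcommand{\mass}{\operatorname{\mathbf{mass}}}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\cur[1]{[\![#1]\!]}
\DeclareMathOperator\length{length}
\DeclareMathOperator\area{area}
\DeclareMathOperator\dist{dist}

\begin{document}

\title[PL approximation without mesh generation]{Piecewise linear approximation of smooth functions without mesh generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Scott proved that a $C^{1,1}$ function $f$ of two variables is a limit of piecewise linear functions whose gradient cycles have mass at most a universal multiple of the area of the graph of $df$. We give a short proof, with a smaller constant, in which no mesh is constructed. Each approximant is a pointwise minimum of explicit local ones, and the only geometry required is a count of the vertices cut out by finitely many lines.
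\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
The curvature measures of polyhedra inscribed in a smooth surface converge to those of the surface, provided the triangles shrink and stay fat \cite{cms,fu93}. Absolute curvatures are more delicate, because they depend on how the edges are placed relative to the principal directions.

Fu and Scott \cite{fs} studied this phenomenon for functions. To approximate $f$ by piecewise linear (PL) functions, they interpolate it on many small square grids, each aligned with the local eigenvectors of the Hessian $H_f$. A mesh generation theorem of Chew \cite{chew} joins the grids into one fat triangulation. Perturbation estimates then compare the interpolant of $f$ with those of its Taylor polynomials. The density theorems for the Hessian--Schatten variation, due to Ambrosio, Aziznejad, Brena and Unser in the plane \cite{aabu} and to Ambrosio, Brena and Conti in all dimensions \cite{abc}, also rest on the construction of adapted meshes. They concern the edge term in formula \eqref{eq:mass} below, and not the vertex term.

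The point of this note is that the grids need not be joined. A minimum of PL functions is already PL, so the local approximations can be patched directly. This removes the mesh theorem, the fatness estimates and the perturbation estimates from the proof.

\subsection{Statement of the main theorem}
We identify $T^*U$ with $U\times\R^n$. The gradient cycle is defined by the following uniqueness theorem, which we use only for that purpose.

\begin{theorem}[\cite{fu89,jerrard2}]\label{thm:ma}
Suppose $U\subset\R^n$ is open and $f\in W^{1,1}_{loc}(U)$. At most one locally integral $n$-current $\D(f)$ in $U\times\R^n$ has no boundary, annihilates the symplectic form (is {\bf Lagrangian}), has finite mass above each compact subset of $U$, and satisfies
\[
\D(f)(\phi\,dx_1\wedge\dots\wedge dx_n)=\int_U\phi(x,\nabla f(x))\,dx
\qquad\text{for all }\phi\in C_c(U\times\R^n).
\]
\end{theorem}

When it exists, $\D(f)$ is the {\bf gradient cycle} of $f$. For $f\in C^{1,1}$ it is the graph of $\nabla f$. For a symmetric matrix $H$ with eigenvalues $\lambda_1,\lambda_2$ and Hilbert--Schmidt norm $\norm H$, put
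\begin{equation}\label{eq:J}
J(H):=(1+|\lambda_1|)(1+|\lambda_2|)\le 1+\sqrt2\,\norm H+|\det H|.
\end{equation}

\begin{theorem}\label{thm:main}
Let $V\csubset U$ be open subsets of $\R^2$ and let $f\in C^{1,1}(U)$. Then $f|_V$ is the uniform limit of functions $p_i\in PL(V)$ such that
\begin{equation}\label{eq:main}
\limsup_{i\to\infty}\mass\D(p_i)\le\int_V J(H_f)\,dA.
\end{equation}
\end{theorem}

\subsection{Some consequences}
By \eqref{eq:J} we obtain the inequality of \cite[Theorem 1.2]{fs},
\[
\limsup_{i\to\infty}\mass\D(p_i)<\int_V 1+2\sqrt2\,\norm{H_f}+|\det H_f|\,dA,
\]
unless $H_f=0$ almost everywhere in $V$. In that case the sign $<$ of \cite{fs} has to be read as $\le$: the right side is $\area V$, and by \eqref{eq:mass} no PL function has smaller mass.

The proof also carries over to $\R^n$, where Fu and Scott had identified the lack of a mesh theorem as the apparent obstacle.

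\begin{proposition}\label{prop:n}
Theorem \ref{thm:main} holds in $\R^n$ for every $n\ge2$, with $J(H):=\prod_{k=1}^n(1+|\lambda_k|)$.
\end{proposition}

\subsection{Outline of the paper}
Section \ref{sect:cycle} recalls the gradient cycle of a PL function and proves two lemmas. The first approximates a quadratic polynomial by its tangent planes, at a cost of exactly $J(H)$ per unit area. The second is a crude bound for any function with a bounded number of affine pieces. In Section \ref{sect:proof} we tile the plane, apply the first lemma to a Taylor polynomial on each tile, make the result grow away from that tile, and take the minimum. Different tiles compete only in thin strips, where the crude bound suffices. Section \ref{sect:n}, which is not needed for Theorem \ref{thm:main}, proves Proposition \ref{prop:n}.

Several ingredients are borrowed. The description of $\D(p)$ is from \cite{jerrard1,fs}. The initial mollification, the alignment with eigenvectors, and the plan of a sharp bound inside each tile with a crude one near its boundary are from \cite{fs}. Patching local approximations by a maximum or minimum is a device from the smoothing of plurisubharmonic and convex functions, due to Richberg \cite{richberg}; see also \cite{gw}. Choosing a translation by averaging is familiar from the deformation theorem \cite[4.2.9]{gmt}. Unlike those of \cite{fs}, our approximants need not agree with $f$ at their vertices, and the theorem does not ask them to.

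\section{The gradient cycle of a PL function}\label{sect:cycle}

\subsection{Construction of $\D(p)$}\label{sect:d}
A continuous function $p$ on an open set $W\subset\R^2$ belongs to $PL(W)$ if some locally finite complex of convex polygons covers $W$, and $p$ is affine on the part of each polygon in $W$. (The polygons may of course be cut into triangles.) We write $\tau,\sigma,\rho$ for the open faces, open edges and vertices in $W$, and $\nabla_\tau$ for the gradient of $p$ on $\tau$.

Orient each edge $\sigma$, and let $s_\sigma$ be the segment from the gradient on its right to the gradient on its left. Continuity of $p$ gives $s_\sigma\perp\sigma$. If $\nabla_1,\dots,\nabla_m$ are the gradients around $\rho$ in counterclockwise order, let $P_\rho$ be the sum of the oriented triangles $\cur{\nabla_1,\nabla_i,\nabla_{i+1}}$, $1<i<m$. Its boundary is the closed path through $\nabla_1,\dots,\nabla_m$. Then
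\[
\D(p)=\sum_\tau\cur\tau\times\cur{\nabla_\tau}+\sum_\sigma\cur\sigma\times\cur{s_\sigma}+\sum_\rho\cur\rho\times P_\rho .
\]
Indeed, the boundary of the middle sum is $-\sum\cur\sigma\times\partial\cur{s_\sigma}-\sum\cur\rho\times\partial P_\rho$, which cancels the boundaries of the other two. Each term is Lagrangian, and the remaining conditions of Theorem \ref{thm:ma} are evident. The mass of $\D(p)$ above a Borel set $E\subset W$ is therefore
\begin{equation}\label{eq:mass}
\mu_p(E):=\area E+\sum_\sigma\length(\sigma\cap E)\length(s_\sigma)+\sum_{\rho\in E}\mass P_\rho .
\end{equation}
By uniqueness, the measure $\mu_p$ on an open set depends only on the values of $p$ there.

\subsection{PL approximation of a quadratic function}
Let $q$ be a polynomial of degree at most two with Hessian $H$, and let $\eps>0$. In orthonormal coordinates $u=(u_1,u_2)$ that diagonalize $H$, put
\[
q^\eps(u):=q(u)-\tfrac12\sum_k\lambda_k\dist(u_k,\eps\Z)^2 .
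\]
The {\bf cells} of $q^\eps$ are the squares $z+[-\frac\eps2,\frac\eps2)^2$, $z\in\eps\Z^2$, in these coordinates.

\begin{lemma}\label{lem:quad}
The function $q^\eps$ is PL, and is affine on each cell. If $\nabla$ is its gradient on the cell $S$, then
\[
|q^\eps-q|\le\norm H\eps^2\ \text{ and }\ |\nabla-\nabla q|\le\norm H\eps\ \text{ on }S,
\qquad \mu_{q^\eps}(S)=J(H)\,\eps^2 .
\]
\end{lemma}

\begin{proof}
Clearly $q^\eps$ is continuous. On the cell centered at $z$ it equals $q(z)+\nabla q(z)\cdot(u-z)$, by Taylor's formula, and the two inequalities follow. A cell contains one face, two edges and one vertex. The gradient jumps by $|\lambda_1|\eps$ and $|\lambda_2|\eps$ across the two edges, and the polygon $P_\rho$ at the vertex is a rectangle with these side lengths. So \eqref{eq:mass} gives $(1+|\lambda_1|+|\lambda_2|+|\lambda_1\lambda_2|)\eps^2$.
\end{proof}

\subsection{A crude bound for functions with few pieces}

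\begin{lemma}\label{lem:crude}
Let $p$ be continuous on a convex open set $W$, and suppose that at each point it agrees with one of the affine functions $\ell_1,\dots,\ell_N$. Then $p\in PL(W)$. If moreover $W$ is a disc of radius $\eps$ and $|\nabla\ell_i-\nabla\ell_j|\le L\eps$ for all $i,j$, then
\[
\mu_p(W)\le(\pi+2N^2L+N^6L^2)\,\eps^2 .
\]
\end{lemma}

\begin{proof}
We may assume the $\ell_i$ distinct. The nonempty sets $\{\ell_i=\ell_j\}$, $i\ne j$, are at most $N^2$ lines, which cut $W$ into convex open faces. In a face the sets $\{p=\ell_i\}$ are relatively closed and disjoint, so one of them is the whole face. Thus $p$ is PL.

In the disc, the edges have total length at most $2N^2\eps$, and each $s_\sigma$ has length at most $L\eps$. There are at most $N^4$ vertices, and each $P_\rho$ is a sum of at most $2N^2$ triangles of area at most $\frac12L^2\eps^2$. Now apply \eqref{eq:mass}.
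\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We may assume that $f\in C_c^\infty(\R^2)$. To see this, multiply $f$ by a cutoff equal to $1$ near $\overline V$, and mollify. On $V$ the resulting functions converge uniformly to $f$, and their Hessians converge boundedly almost everywhere to $H_f$. Hence the right sides of \eqref{eq:main} converge, and a diagonal sequence serves for $f$.

Given $0<t\le\frac15$, put
\[
r:=t^2,\qquad \eps:=t^3 .
\]
Constants in $O(\cdot)$ depend only on $f$. Tile the plane by a grid of half-open squares of side $r$. For each tile $Q$, let $a_Q$ be its center, let $q_Q$ be the second order Taylor polynomial of $f$ at $a_Q$, and put $g_Q:=q_Q^\eps$. Let $d_Q(x)$ be the distance from $x$ to $Q$ in the maximum norm. It is the maximum of five affine functions with gradients of length at most $1$.

Where $d_Q\le r$ we have $|q_Q-f|=O(r^3)=O(\eps^2)$ and $|\nabla q_Q-\nabla f|=O(r^2)=O(\eps)$. So by Lemma \ref{lem:quad} there is $K>\sup\norm{H_f}$, depending only on $f$, such that
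\begin{equation}\label{eq:close}
|g_Q(x)-f(x)|<K\eps^2,\qquad|\nabla g_Q(x)-\nabla f(x)|\le K\eps\qquad\text{if }d_Q(x)\le r .
\end{equation}
Here $\nabla g_Q(x)$ means the gradient on the cell containing $x$. Define
\[
h_Q:=g_Q+2K\eps\,d_Q,\qquad p(x):=\min\{h_Q(x):d_Q(x)\le r\}.
\]
If $x$ lies in the tile $Q_0$ and $\eps\le d_Q(x)\le r$, then \eqref{eq:close} gives $h_Q(x)>f(x)+K\eps^2>h_{Q_0}(x)$. Thus
\begin{equation}\label{eq:near}
\text{only tiles with }d_Q(x)<\eps\text{ can attain the minimum at }x .
\end{equation}
Also $|p-f|<K\eps^2$, since $p(x)\le h_{Q_0}(x)$ and every $h_Q\ge g_Q$.

\smallskip\noindent{\it Step 1: $p$ is PL, and $\mu_p(B)=O(\eps^2)$ for every open disc $B$ of radius $\eps$.}
Let $b$ be the center of $B$. Since $4\eps<r$, at most four tiles satisfy $d_Q(b)<2\eps$. These have $d_Q\le r$ throughout $B$, and by \eqref{eq:near} $p|_B$ is the minimum of their functions $h_Q$. In particular $p$ is continuous. The disc meets at most nine cells of each $g_Q$, so at each point of $B$ the function $p$ agrees with one of a list of at most $4\cdot9\cdot5$ affine functions. Their gradients lie within $4K\eps$ of $\nabla f(b)$: one $K\eps$ comes from \eqref{eq:close}, one from the variation of $\nabla f$ on $B$, and $2K\eps$ from the term with $d_Q$. Lemma \ref{lem:crude} now bounds $\mu_p(B)$. Any bounded convex open set is covered by finitely many such discs, so the same lemma shows that $p$ is PL on it.

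\smallskip\noindent{\it Step 2: for every tile $Q$,}
\begin{equation}\label{eq:tile}
\mu_p(Q)\le\big(J(H_f(a_Q))+O(t)\big)\,r^2 .
\end{equation}
Let $Q'$ be the open square of points of $Q$ farther than $2\eps$ from $\partial Q$. By \eqref{eq:near}, $p=g_Q$ on $Q'$. The cells of $g_Q$ that meet $Q'$ lie in $Q$, so there are at most $r^2/\eps^2$ of them, and Lemma \ref{lem:quad} gives $\mu_p(Q')\le J(H_f(a_Q))\,r^2$. The frame $Q-Q'$ is covered by $O(r/\eps)$ discs of radius $\eps$. By Step 1 it contributes $O(r\eps)=O(t)\,r^2$.

\smallskip\noindent{\it Step 3: conclusion.}
If $\partial V$ has zero area, summing \eqref{eq:tile} over the tiles that meet $V$ and letting $t\to0$ already proves the theorem. For general $V$ we translate $p$ slightly. The tiles that meet the disc $B(x,t)$ lie in $B(x,t+2r)$, whose area is $\pi t^2(1+2t)^2$. Since $J(H_f)$ is bounded and uniformly continuous, \eqref{eq:tile} gives
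\[
\mu_p(B(x,t))\le\pi t^2\big(J(H_f(x))+o(1)\big)
\]
as $t\to0$, uniformly in $x$. By Fubini's theorem,
\[
\frac1{\pi t^2}\int_{|y|<t}\mu_p(V+y)\,dy=\frac1{\pi t^2}\int_V\mu_p(B(x,t))\,dx\le\int_VJ(H_f)\,dA+o(1).
\]
Choose $y$ with $|y|<t$ for which $\mu_p(V+y)$ does not exceed this average, and put $\tilde p(x):=p(x+y)$ for $x\in V$. Then $\tilde p\in PL(V)$, $|\tilde p-f|=O(t)$, and $\mass\D(\tilde p)=\mu_p(V+y)$. The functions $\tilde p$ obtained from any sequence $t\to0$ satisfy the theorem. \qed

\section{Proof of Proposition \ref{prop:n}}\label{sect:n}

Let $p$ be affine on the faces of a polyhedral complex in $\R^n$. Orient the faces, those of dimension $n$ in the standard way, and write $\partial\cur\tau=\sum_\sigma[\tau:\sigma]\cur\sigma$. For an $n$-face put $P_\tau:=\cur{\nabla_\tau}$. For a $k$-face $\sigma$ with $k<n$, define $P_\sigma$ by downward induction as the cone over
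\[
(-1)^{k+1}\sum_{\dim\tau=k+1}[\tau:\sigma]\,P_\tau ,
\]
with apex at the gradient on any one $n$-face adjacent to $\sigma$. This chain is a difference of two points if $k=n-1$, and otherwise is a cycle because $\partial\partial=0$. It therefore equals $\partial P_\sigma$, and so $\sum_\sigma\cur\sigma\times P_\sigma$ has no boundary. Each $P_\sigma$ lies in the convex hull of the gradients on the $n$-faces adjacent to $\sigma$, and these differ by vectors orthogonal to $\sigma$. Hence the sum is Lagrangian, and it equals $\D(p)$.

In Lemma \ref{lem:crude}, the number of faces cut out by the hyperplanes $\{\ell_i=\ell_j\}$ is bounded in terms of $n$ and $N$. So is the number of simplices in each $P_\sigma$, and these have diameter at most $L\eps$. A $k$-face thus contributes at most $C(n,N)\,\eps^k(L\eps)^{n-k}$, and $\mu_p(W)\le C(n,N,L)\,\eps^n$.

In Lemma \ref{lem:quad}, the two inequalities hold with an extra factor $n$. The function $q^\eps$ is a sum of PL functions of the single variables $u_k$. The graphs of their derivatives, completed by vertical segments, are $n$ staircases, whose product is $\D(q^\eps)$ by Theorem \ref{thm:ma}. The $k$th staircase has length $(1+|\lambda_k|)\eps$ over one period, so each cell carries mass $J(H)\eps^n$.

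Section \ref{sect:proof} now applies with cubes and balls in place of squares and discs, and with constants depending also on $n$. In Step 1 there are at most $2^n3^n(2n+1)$ affine functions. In Step 2 we take a frame of width $n\eps$, which is covered by $O((r/\eps)^{n-1})$ balls and contributes $O(t)\,r^n$. In Step 3 the radius $t+2r$ becomes $t+nr$. \qed

\end{document}
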